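\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of extrapolation for $p$-elliptic systems\\ and of the relations between the $p$-ellipticity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dindo\v s, Li and Pipher defined strong, integral and Legendre--Hadamard versions of {\it $p$-ellipticity} for second order systems. They determined how these are related, and showed that under the integral version solvability of the $L^q$ Dirichlet problem extrapolates to larger exponents.

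We give short, self-contained proofs of both theorems in full generality. One oscillating test function leads from the integral condition to the Legendre--Hadamard condition in every dimension. Extrapolation follows from one energy estimate and the Vitali covering lemma. The proof needs no smoothing of coefficients, Moser iteration, square functions or fractional integrals, and it quotes no abstract extrapolation theorem.
\end{abstract}

\section{Introduction}

This paper concerns the $p$-ellipticity condition and its use in the Dirichlet problem for systems with bounded measurable coefficients. For scalar complex equations the condition is due to Carbonaro and Dragi\v cevi\'c \cite{CD} and to Dindo\v s and Pipher \cite{DP}. It grew out of the work of Cialdea and Maz'ya on $L^p$-dissipativity (see \cite{CM06,CM14}). Dindo\v s, Li and Pipher \cite{DLP} extended it to systems, and our purpose is to simplify the proofs of their two main theorems.

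Let $\Omega\subset\R^n$ be open, $n\ge2$. Summing over repeated indices, we consider
\begin{equation}\label{system}
(\mathcal Lu)_\alpha=\partial_h\big(A^{hk}_{\alpha\beta}(x)\partial_ku^\beta\big)+B^h_{\alpha\beta}(x)\partial_hu^\beta,\qquad u:\Omega\to\C^m .
\end{equation}
We regard $A(x)$ as a linear map on $\C^{n\times m}$ and $B(x)$ as a linear map from $\C^{n\times m}$ to $\C^m$, and use operator norms for both. A weak solution of $\mathcal Lu=0$ satisfies
\begin{equation}\label{weak}
\int_\Omega\langle A\nabla u,\nabla\Phi\rangle\,dx=\int_\Omega\langle B\nabla u,\Phi\rangle\,dx\qquad\text{for all }\Phi\in C_0^\infty(\Omega;\C^m).
\end{equation}

The {\bf Legendre} condition asks that $\re\langle A(x)\xi,\xi\rangle\ge c|\xi|^2$ for a.e.\ $x$ and all $\xi$. The {\bf Legendre--Hadamard} condition asks this only for $\xi=b\otimes\eta=(b_1\eta,\dots,b_n\eta)$ with $b\in\R^n$, $\eta\in\C^m$. Between them lies the {\bf integral} condition
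\begin{equation}\label{coercive}
\re\int_\Omega\langle A\nabla v,\nabla v\rangle\,dx\ge c\int_\Omega|\nabla v|^2\,dx,\qquad v\in W^{1,2}_0(\Omega;\C^m).
\end{equation}
Their three analogues for $p\in(1,\infty)$ are recalled in Section \ref{two}. The first theorem is \cite[Theorem 1.1]{DLP}.

\begin{theorem}\label{relations}
Let $A$ be bounded and measurable on an open set $\Omega\subset\R^n$, and let $p,q\in(1,\infty)$.
\begin{itemize}
\item[(i)] Strong $p$-ellipticity \eqref{S} implies integral $p$-ellipticity \eqref{I}.
\item[(ii)] Integral $p$-ellipticity implies Legendre--Hadamard $p$-ellipticity \eqref{W}.
\item[(iii)] For $p=2$ these are the Legendre, integral and Legendre--Hadamard conditions, respectively.
\item[(iv)] Each of the three conditions for $A$ and $p$ implies the same condition for $A^*$ and $p'$. Condition \eqref{W} for any $p$ implies the classical Legendre--Hadamard condition.
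\item[(v)] If one of the three conditions holds for $p$ and for $q$, it holds throughout an open interval containing $p$ and $q$.
\end{itemize}
\end{theorem}

The substance lies in part (ii). In \cite{DLP} it is proved by freezing the coefficients, reducing to two dimensions, using a logarithmic cutoff from \cite{CM14}, linearizing about a large constant vector, inserting a sawtooth, and rotating. We keep only the classical sawtooth, and take a single limit.

The second theorem is \cite[Theorem 1.2]{DLP}. We write $\delta(x)=\dist(x,\partial\Omega)$. Solvability is defined in Section \ref{four}.

\begin{theorem}[{\bf Extrapolation}]\label{extrapolation}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain or the domain above a Lipschitz graph. Let $\mathcal L$ be given by \eqref{system}, with measurable coefficients, where $A$ is bounded and satisfies \eqref{coercive}, and $|B|\lesssim\delta^{-1}$. Put
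\[
p_0=\sup\{p: A\text{ satisfies \eqref{I}}\},\qquad p_1=\frac{p_0(n-1)}{n-2},
\]
with $p_1=\infty$ if $p_0=\infty$ or $n=2$. Let $1<q\le p<p_1$, and suppose that the $L^q$ Dirichlet problem for $\mathcal L$ is solvable. There is $K=K(A,p,n)>0$ such that the $L^p$ Dirichlet problem is solvable in each of the following cases:
\begin{itemize}
\item $\Omega$ is bounded and $\delta(x)|B(x)|\to0$ as $x\to\partial\Omega$;
\item $\Omega$ is bounded and $\limsup_{x\to\partial\Omega}\delta(x)|B(x)|\le K$;
\item $\Omega$ is unbounded and $\delta|B|\le K$ in $\Omega$.
\end{itemize}
\end{theorem}

As in \cite{DLP}, the constant $K$ involves the Hardy constant of the domain of $A$; see Remark \ref{constants}.

Shen \cite{S19} proved extrapolation up to $\frac{2(n-1)}{n-2}+\varepsilon$ without $p$-ellipticity, and Dindo\v s and Pipher \cite{DP2} treated scalar $p$-elliptic equations. The proof of Theorem \ref{extrapolation} in \cite{DLP} follows \cite{DP2}. It establishes interior and boundary Caccioppoli inequalities for smooth coefficients, iterates them, lowers the exponent on the right by a convexity argument, and removes the smoothness by approximation. It then bounds the nontangential maximal function by a fractional integral of a square function, and invokes Shen's real variable theorem.

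Two observations shorten this. First, the integral condition persists when the exponent varies slowly with $\log|v|$ (Lemma \ref{slow}). We can therefore test the equation directly with a truncated power of the solution. One computation then gives all the interior and boundary regularity we need (Theorem \ref{regularity}). Second, we use the maximal function of solid averages over balls centered on $\partial\Omega$. Its level sets are covered by balls whose radii $\rho_i$ have $\sum\rho_i^{n-2}$ controlled by that computation. Surface measure requires $\sum\rho_i^{n-1}$, and this accounts for the factor $\frac{n-1}{n-2}$.

Several ingredients are borrowed. The change of unknown in Section \ref{three}, including the resulting form with a parameter depending on $|v|$, is that of Cialdea and Maz'ya \cite{CM20,CM22}. The proof of Lemma \ref{slow} adapts IMS localization \cite[Chapter 3]{CFKS}, with the partition of unity placed on the values of $v$. Boundary estimates under pointwise scalar $p$-ellipticity go back to \cite{FMZ}, and absorption by a high power of a cutoff is a standard device. Hardy's inequality is used for extrapolation in \cite{S19}. The splitting of the data and the good-$\lambda$ inequality in Section \ref{four} follow the method of Caffarelli and Peral \cite{CP} and Shen \cite{S06,S19}.

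All of these steps are proved here. Beyond basic facts on Sobolev spaces, we quote only Hardy's inequality, the Vitali covering lemma, the Hardy--Littlewood maximal theorem and the Lax--Milgram lemma. The proofs apply unchanged to real systems, with $\R^m$ in place of $\C^m$.

\section{The $p$-ellipticity conditions for elliptic systems}\label{two}

For a unit vector $\omega\in\C^m$, let $\Pi_\omega z=(\re\langle z,\omega\rangle)\,\omega$ be the real orthogonal projection of $\C^m$ onto $\R\omega$. It acts on $\xi=(\xi_1,\dots,\xi_n)\in\C^{n\times m}$ componentwise. The tensor $\Pi_\omega\xi$ is denoted by $\xi(\omega)$ in \cite{DLP}. For $|t|<1$ set
\[
E_t(x,\omega,\xi)=\re\big\langle A(x)(\xi-t\Pi_\omega\xi),\ \xi+t\Pi_\omega\xi\big\rangle .
\]
This is a real quadratic form in $\xi$, and differentiation in $t$ gives
\begin{equation}\label{lip}
|E_t(x,\omega,\xi)-E_{t'}(x,\omega,\xi)|\le4\|A\|_\infty|t-t'|\,|\xi|^2 .
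\end{equation}
For a Sobolev function $v$ we write $\Pi=\Pi_{v/|v|}$ and $E_t[v]=E_t(x,v/|v|,\nabla v)$ on $\{v\ne0\}$. Thus $\Pi\nabla v=\nabla|v|\otimes v/|v|$. On $\{v=0\}$ we have $\nabla v=0$ a.e., and we put $E_t[v]=0$.

\begin{definition}
Let $1<p<\infty$ and $t=1-2/p$. The {\bf strong}, {\bf integral} and {\bf Legendre--Hadamard $p$-ellipticity} conditions require, respectively, that for some $c>0$
\begin{align}
E_t(x,\omega,\xi)&\ge c|\xi|^2&&\text{for all }\xi\in\C^{n\times m},\ |\omega|=1,\label{S}\\
\int_\Omega E_t[v]\,dx&\ge c\int_\Omega|\nabla v|^2\,dx&&\text{for all }v\in W^{1,2}_0(\Omega;\C^m),\label{I}\\
E_t(x,\omega,b\otimes\eta)&\ge c|b|^2|\eta|^2&&\text{for all }b\in\R^n,\ \eta\in\C^m,\ |\omega|=1.\label{W}
\end{align}
The first and third are to hold for a.e.\ $x\in\Omega$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{relations}]
$(i)$. Integrate \eqref{S} with $\omega=v/|v|$ and $\xi=\nabla v$.

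\smallskip\noindent
$(ii)$. Fix $\omega$, $\eta$ and $b\ne0$, and a nonnegative $\psi\in C_0^\infty(\Omega)$. Let $h(y)=\dist(y,\mathbb Z)$, so that $h'=\pm1$ a.e. Consider the Lipschitz function
\[
v_\varepsilon(x)=\varepsilon\psi(x)\Big(\omega+\varepsilon\,h\big(\varepsilon^{-2}\,b\cdot x\big)\,\eta\Big).
\]
For small $\varepsilon>0$ it is nonzero exactly where $\psi>0$. Almost everywhere on that set, with uniform errors,
\[
\frac{v_\varepsilon}{|v_\varepsilon|}=\omega+O(\varepsilon),\qquad \nabla v_\varepsilon=\pm\psi\,b\otimes\eta+O(\varepsilon).
\]
The sign does not affect a quadratic form. Hence inserting $v_\varepsilon$ in \eqref{I} and letting $\varepsilon\to0$ gives
\[
\int_\Omega\psi^2\big(E_t(x,\omega,b\otimes\eta)-c|b|^2|\eta|^2\big)\,dx\ge0 .
\]
Since $\psi$ is arbitrary, the expression in parentheses is nonnegative a.e. Apply this to a countable dense set of triples $(\omega,b,\eta)$. Continuity in these variables yields \eqref{W}.

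\smallskip\noindent
$(iii)$. We have $E_0(x,\omega,\xi)=\re\langle A(x)\xi,\xi\rangle$.

\smallskip\noindent
$(iv)$. Replacing $(A,t)$ by $(A^*,-t)$ leaves $E_t$ unchanged, and $1-2/p'=-t$. For the second claim take $\eta\neq0$, $\xi=b\otimes\eta$ and $\omega=\eta/|\eta|$. Then $\Pi_\omega\xi=\xi$, so \eqref{W} reads $(1-t^2)\re\langle A\xi,\xi\rangle\ge c|\xi|^2$.

\smallskip\noindent
$(v)$. By (i), (ii) and (iv), $A$ satisfies the classical Legendre--Hadamard condition. The coefficient of $t^2$ in $E_t$ is $-\re\langle A\Pi_\omega\xi,\Pi_\omega\xi\rangle$. It is nonpositive, because $\Pi_\omega\xi=b\otimes\omega$ for some $b\in\R^n$. So $E_t$ is concave in $t$. A condition valid at two values of $t$ therefore holds between them, with the smaller of the two constants. By \eqref{lip} it also holds near each of them.
\end{proof}

Truncating a power of a solution produces the form $E_t[v]$ with $t$ depending on $|v|$. Under a pointwise condition this is harmless. Under the integral condition it is justified by the next lemma.

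\begin{lemma}\label{slow}
Let $0<t_0<1$, and suppose that \eqref{I} holds with the same $c$ for all $t\in[0,t_0]$. There is $\varepsilon=\varepsilon(c,\|A\|_\infty)\in(0,1)$ such that for every $\varepsilon$-Lipschitz function $\tau:\R\to[0,t_0]$,
\[
\int_\Omega E_{\tau(\log|v|)}[v]\,dx\ge\frac c2\int_\Omega|\nabla v|^2\,dx,\qquad v\in W^{1,2}_0(\Omega;\C^m).
\]
\end{lemma}

\begin{proof}
Fix a nonnegative $\chi\in C_0^\infty(-1,1)$ with $\int\chi^2=1$. Put $y=\sqrt\varepsilon\log|v|$. For $\ell\in\R$ let $v_\ell=\chi(y-\ell)v$, with $v_\ell=0$ where $v=0$. Then $v_\ell\in W^{1,2}_0$, it has the direction of $v$ wherever it is nonzero, and
\[
\nabla v_\ell=\chi(y-\ell)\nabla v+\sqrt\varepsilon\,\chi'(y-\ell)\,\Pi\nabla v .
\]
On the set $\{|y-\ell|<1\}$, the constant $t_\ell=\tau(\ell/\sqrt\varepsilon)$ is within $\sqrt\varepsilon$ of $\tau(\log|v|)$. Expanding the quadratic forms and using \eqref{lip}, we get a.e.
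\[
E_{t_\ell}[v_\ell]-c|\nabla v_\ell|^2\le\chi(y-\ell)^2\big(E_{\tau(\log|v|)}[v]-c|\nabla v|^2\big)+C\sqrt\varepsilon\,\mathbf 1_{\{|y-\ell|<1\}}|\nabla v|^2,
\]
where $C=C(c,\|A\|_\infty)$. By \eqref{I}, the right side has nonnegative integral over $\Omega$ for each $\ell$. Integrating also in $\ell$ gives
\[
0\le\int_\Omega E_{\tau(\log|v|)}[v]\,dx-(c-2C\sqrt\varepsilon)\int_\Omega|\nabla v|^2\,dx .
\]
It remains to choose $\varepsilon$ with $2C\sqrt\varepsilon\le c/2$.
\end{proof}

\section{Regularity of solutions}\label{three}

From now on $\Omega$ is as in Theorem \ref{extrapolation}, $D=\diam\Omega\in(0,\infty]$, and $B_r(x)$ denotes an open ball. Let $\dot W^{1,2}$ be the space of $\C^m$-valued functions with gradient in $L^2(\Omega)$. Such functions are square integrable on bounded subsets of $\Omega$ and have traces on $\partial\Omega$. Those with zero trace form the completion $\dot W^{1,2}_0$ of $C_0^\infty(\Omega;\C^m)$ in the norm $\|\nabla v\|_2$. They satisfy Hardy's inequality
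\begin{equation}\label{hardy}
\|v/\delta\|_{L^2(\Omega)}\le H\|\nabla v\|_{L^2(\Omega)},\qquad v\in\dot W^{1,2}_0 .
\end{equation}
An {\it energy solution} is a weak solution in $\dot W^{1,2}$. Since $|B|\lesssim\delta^{-1}$, it satisfies \eqref{weak} for all $\Phi\in\dot W^{1,2}_0$, by \eqref{hardy}. We use the notation
\[
[u]_{x,r}=r^{-n}\int_{B_r(x)\cap\Omega}|u|\,dy .
\]
The following estimate serves both in the interior and at the boundary.

\begin{theorem}\label{regularity}
Let $s>2$ and $t_0=1-2/s$. Suppose that \eqref{I} holds with constant $c$ for all $t\in[0,t_0]$, and that
\begin{equation}\label{drift}
|B(x)|\le\frac{c}{4H\,\delta(x)}+\frac MD
\end{equation}
for some $M<\infty$, the last term being zero if $D=\infty$. Let $x_0\in\overline\Omega$ and $0<r\le6D$. If $u$ is an energy solution whose trace vanishes on the (possibly empty) set $B_{2r}(x_0)\cap\partial\Omega$, then
\begin{equation}\label{key}
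\int_{B_r(x_0)\cap\Omega}\frac{|u|^s}{\delta^2}\,dx\le C\,r^{n-2}\,[u]_{x_0,2r}^{\,s},
\end{equation}
where $C$ depends only on $n,s,c,\|A\|_\infty,H$ and $M$.
\end{theorem}

\begin{proof}
Rescale so that $x_0=0$ and $r=1$. This preserves $c$ and $H$, and the last term in \eqref{drift} becomes at most $6M$. Put
\[
\zeta(x)=\min\{1,(2-|x|)_+\},\qquad k=n+1,\qquad\phi=\zeta^k .
\]
Then $\phi u\in W^{1,2}_0(\Omega;\C^m)$.

\smallskip\noindent{\it The test function.}
Take $\varepsilon$ from Lemma \ref{slow}. For $\mu>0$ define
\[
g(\rho)=(\rho^{-\varepsilon}+\mu)^{t_0/\varepsilon},\qquad\tau(y)=\frac{t_0}{1+\mu e^{\varepsilon y}},\qquad\text{so that}\quad\frac{\rho g'(\rho)}{g(\rho)}=-\tau(\log\rho).
\]
The function $\tau$ is $\varepsilon$-Lipschitz with values in $[0,t_0]$. Consider the radial maps $G_\pm(z)=g(|z|)^{\pm1}z$ of $\C^m$, with $G_\pm(0)=0$. They are continuous, and at $z\ne0$ their derivatives are
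\[
g(|z|)^{\pm1}\big(I\mp\tau(\log|z|)\,\Pi_{z/|z|}\big).
\]
Since $g\ge\mu^{t_0/\varepsilon}$ and $t_0<1$, the map $G_+$ is a bijection, and both $G_+^{-1}$ and $G_-$ are Lipschitz. Consequently
\[
v=G_+^{-1}(\phi u)\qquad\text{and}\qquad\Phi=\phi\,G_-(v)
\]
belong to $W^{1,2}_0(\Omega;\C^m)$ and vanish outside $B_2$. As $\mu\downarrow0$, the function $\rho g(\rho)$ decreases to $\rho^{2/s}$. Therefore
\begin{equation}\label{vu}
|v|^{2/s}\le\zeta^k|u|,\qquad\text{and}\qquad|v|^2\uparrow|\phi u|^s\quad\text{as }\mu\downarrow0 .
\end{equation}
No constant below depends on $\mu$.

\smallskip\noindent{\it The energy inequality.}
On $\{v\ne0\}$ write $g=g(|v|)$, $t=\tau(\log|v|)$ and $R=k\,\nabla\zeta\otimes v/\zeta$. Differentiating $\phi u=gv$ and $\Phi=\phi v/g$ gives
\[
\frac\phi g\nabla u=(I-t\Pi)\nabla v-R,\qquad\nabla\Phi=\frac\phi g\big((I+t\Pi)\nabla v+R\big).
\]
On $\{v=0\}$ both $\Phi$ and $\nabla\Phi$ vanish a.e. So \eqref{weak} becomes the following identity between integrals over $\{v\neq0\}$:
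\begin{equation}\label{identity}
\int\big\langle A\big((I-t\Pi)\nabla v-R\big),(I+t\Pi)\nabla v+R\big\rangle=\int\big\langle B\big((I-t\Pi)\nabla v-R\big),v\big\rangle .
\end{equation}
Let $X=\|\nabla v\|_2$ and $Y=\|v/\zeta\|_{L^2(B_2\cap\Omega)}$. Both are finite, the latter because $v/\zeta=\zeta^{k-1}u/g$. We have $\|R\|_2\le kY$ and $|(I-t\Pi)\nabla v|\le|\nabla v|$. Take real parts in \eqref{identity}, and use Lemma \ref{slow} on the left and \eqref{hardy}, \eqref{drift} on the right. This gives
\[
\frac c2X^2\le C(XY+Y^2)+(X+kY)\Big(\frac c4X+6MY\Big).
\]
Hence $X\le CY$.

\smallskip\noindent{\it Absorption.}
Put $\theta=4/(ks)$. By \eqref{vu}, $\zeta^{-2}|v|^{\theta}\le|u|^{2/k}$ in $B_2\cap\Omega$. H\"older's inequality then gives
\[
Y^2\le\int_{B_2\cap\Omega}|u|^{2/k}|v|^{2-\theta}\,dx\le\|u\|_{L^1(B_2\cap\Omega)}^{2/k}\,\|v\|_\nu^{2-\theta},\qquad\nu=\frac{(2-\theta)k}{k-2}.
\]
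Here $2<\nu<\frac{2(n+1)}{n-1}$, which is below the Sobolev exponent. Since $v$, extended by zero, is supported in $\overline{B_2}$, we have $\|v\|_\nu\le CX$. Thus
\[
X^2\le C\|u\|_{L^1(B_2\cap\Omega)}^{2/k}X^{2-\theta},\qquad\text{and so}\qquad X^2\le C\|u\|^s_{L^1(B_2\cap\Omega)} .
\]
By \eqref{hardy}, the same bound holds for $\int_\Omega|v|^2\delta^{-2}\,dx$. Let $\mu\downarrow0$ and use \eqref{vu}. Since $\phi=1$ on $B_1$, we obtain \eqref{key}.
\end{proof}

\section{The $L^p$ Dirichlet problem and extrapolation}\label{four}

Let $\sigma$ be surface measure, and let $\Delta_r(Q)=B_r(Q)\cap\partial\Omega$ for $Q\in\partial\Omega$. We have $\sigma(\Delta_r(Q))\lesssim r^{n-1}$ for all $r$, and $\sigma(\Delta_r(Q))\gtrsim r^{n-1}$ for $r\le D$. The Hardy--Littlewood maximal operator
\[
\mathcal Mf(Q)=\sup_{r>0}\,r^{1-n}\int_{\Delta_r(Q)}|f|\,d\sigma
\]
is bounded on $L^p(\partial\Omega)$ for $p>1$. We use Vitali's lemma in the following form: a family of balls with bounded radii has a countable disjoint subfamily whose fivefold dilates cover the union of the family.

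Fix $a>0$ and let $\Gamma_a(Q)=\{x\in\Omega:|x-Q|<(1+a)\delta(x)\}$. The averaged nontangential maximal function is
\[
\tilde N_{2,a}(u)(Q)=\sup_{x\in\Gamma_a(Q)}u_2(x),\qquad u_2(x)=\Big(\frac1{|B_{\delta(x)/2}(x)|}\int_{B_{\delta(x)/2}(x)}|u|^2\,dy\Big)^{1/2}.
\]
We write $\dot B^{2,2}_{1/2}$ for the space of traces of functions in $\dot W^{1,2}$.

\begin{definition}
The {\bf $L^p$ Dirichlet problem is solvable} if each $f\in L^p(\partial\Omega;\C^m)\cap\dot B^{2,2}_{1/2}$ is the trace of a unique energy solution $u$, and
\begin{equation}\label{goal}
\|\tilde N_{2,a}(u)\|_{L^p(\partial\Omega)}\le C\|f\|_{L^p(\partial\Omega)}
\end{equation}
with $C$ independent of $f$.
\end{definition}

We shall replace $\tilde N_{2,a}(u)$ by the lower semicontinuous function
\[
u^*(Q)=\sup_{r>0}\,[u]_{Q,r},\qquad Q\in\partial\Omega .
\]

\begin{lemma}\label{compare}
If $A$ and $B$ are as in Theorem \ref{regularity}, every energy solution satisfies
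\[
\tilde N_{2,a}(u)\lesssim u^*\lesssim\mathcal M\big(\tilde N_{2,a}(u)\big)\qquad\text{on }\partial\Omega .
\]
\end{lemma}

\begin{proof}
Let $x\in\Gamma_a(Q)$. H\"older's inequality and \eqref{key}, applied on $B_{\delta(x)/2}(x)$, give $u_2(x)\lesssim[u]_{x,\delta(x)}$. Since $B_{\delta(x)}(x)\subset B_{(2+a)\delta(x)}(Q)$, the first inequality follows.

For the second, let $x\in\Omega$ and $S(x)=\{P:x\in\Gamma_a(P)\}$. This set contains the surface ball of radius $a\delta(x)$ about a boundary point nearest to $x$. On it, $|x-P|\approx\delta(x)$ and $u_2(x)\le\tilde N_{2,a}(u)(P)$. Averaging gives
\[
u_2(x)\lesssim\int_{S(x)}\frac{\tilde N_{2,a}(u)(P)}{|x-P|^{n-1}}\,d\sigma(P).
\]
If $|x-y|<\delta(y)/3$, then $y\in B_{\delta(x)/2}(x)$ and $\delta(x)\approx\delta(y)$. Also $\int_{B_{2r}(Q)}|x-P|^{1-n}\,dx\lesssim r$ for every $P$. Two applications of Fubini's theorem now give
\[
\int_{B_r(Q)\cap\Omega}|u|\,dy\lesssim\int_{B_{2r}(Q)\cap\Omega}u_2\,dx\lesssim r\int_{\Delta_{(4+2a)r}(Q)}\tilde N_{2,a}(u)\,d\sigma .
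\]
Divide by $r^n$ and take the supremum over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extrapolation}]
We may assume $p>q$. Put $\kappa=\frac{n-1}{n-2}$ if $n\ge3$, and $\kappa=p$ if $n=2$. By \eqref{coercive} and Theorem \ref{relations}(v), $p_0>2$ and \eqref{I} holds for all exponents in $[2,p_0)$. Choose $s\in(2,p_0)$ with $s\kappa>p$. The proof of (v) provides one constant $c$ in \eqref{I} for all $t\in[0,1-2/s]$. Set
\[
K=\frac c{8H}.
\]
In each of the three cases \eqref{drift} holds for some $M$, since $B$ is bounded away from the boundary. So Theorem \ref{regularity} and Lemma \ref{compare} apply. In particular, $L^q$ solvability and the maximal theorem give
\begin{equation}\label{Lq}
\|u^*\|_{L^q(\partial\Omega)}\le C\|f\|_{L^q(\partial\Omega)}
\end{equation}
for every energy solution $u$ with trace $f\in L^q$.

Suppose first that $f\in L^p\cap L^q\cap\dot B^{2,2}_{1/2}$. Let $u$ be its energy solution and $F=\mathcal M(|f|^q)^{1/q}$. For $\lambda>0$, $\Lambda\ge7^n$ and $0<\gamma\le1$, put
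\[
\mathcal O=\{u^*>\lambda\},\qquad\mathcal G=\{u^*>2\Lambda\lambda,\ F\le\gamma\lambda\}\subset\mathcal O .
\]
The set $\mathcal O$ is relatively open, and it has finite measure by \eqref{Lq}. We claim that
\begin{equation}\label{good}
\sigma(\mathcal G)\le C\big(\Lambda^{-s\kappa}+\gamma^q\big)\,\sigma(\mathcal O),
\end{equation}
with $C$ independent of $f,\lambda,\Lambda$ and $\gamma$.

\smallskip\noindent{\it Reduction to one ball.}
We may assume $\mathcal G\ne\emptyset$. If $\mathcal O=\partial\Omega$, then $\Omega$ is bounded, and the bound on $F$ at a point of $\mathcal G$ gives $\|f\|_q^q\le C(\gamma\lambda)^q\sigma(\partial\Omega)$. In this case \eqref{good} follows from \eqref{Lq} and Chebyshev's inequality.

Otherwise, apply Vitali's lemma to the balls $B_r(Q)$ with $Q\in\mathcal O$ and $r=\dist(Q,\partial\Omega\setminus\mathcal O)\le D$. They satisfy $\Delta_r(Q)\subset\mathcal O$, so their radii are bounded, and $\sum r^{n-1}\lesssim\sigma(\mathcal O)$ over any disjoint subfamily. It therefore suffices to prove, for each such ball, that
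\begin{equation}\label{local}
\sigma\big(\mathcal G\cap\Delta_{5r}(Q)\big)\le C\big(\Lambda^{-s\kappa}+\gamma^q\big)\,r^{n-1}.
\end{equation}
Assume that the set on the left is nonempty. Pick $Q'\in\partial\Omega\setminus\mathcal O$ with $|Q-Q'|=r$. If $P\in\Delta_{5r}(Q)$ and $\rho\ge r$, then $B_\rho(P)\subset B_{7\rho}(Q')$. Hence
\begin{equation}\label{large}
[u]_{P,\rho}\le7^n\lambda\qquad\text{for }P\in\Delta_{5r}(Q),\ \rho\ge r .
\end{equation}

\smallskip\noindent{\it Splitting the data.}
Take $\psi\in C_0^\infty(B_{13r}(Q))$ with $0\le\psi\le1$ and $\psi=1$ on $B_{12r}(Q)$. Then $\psi f\in L^q$ is the trace of $\psi u\in\dot W^{1,2}$. Let $u_0$ be the energy solution with trace $\psi f$, and let $w=u-u_0$. Since $F\le\gamma\lambda$ at some point of $\Delta_{5r}(Q)$, estimate \eqref{Lq} gives
\begin{equation}\label{near}
\|u_0^*\|_q^q\le C(\gamma\lambda)^qr^{n-1},\qquad\text{and so}\qquad\sigma\{u_0^*>\lambda\}\le C\gamma^qr^{n-1}.
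\end{equation}
It also follows that $[u_0]_{Q,12r}\le2^n\inf_{\Delta_r(Q)}u_0^*\le C\lambda$. Together with \eqref{large} this gives $[w]_{Q,12r}\le C\lambda$. The trace of $w$ vanishes on $\Delta_{12r}(Q)$, so by Theorem \ref{regularity},
\begin{equation}\label{far}
\int_{B_{6r}(Q)\cap\Omega}\frac{|w|^s}{\delta^2}\,dx\le C\lambda^sr^{n-2}.
\end{equation}

\smallskip\noindent{\it Counting balls.}
Let $\mathcal G'$ consist of the points $P\in\mathcal G\cap\Delta_{5r}(Q)$ with $u_0^*(P)\le\lambda$. For each of them there is $\rho$ with $[u]_{P,\rho}>2\Lambda\lambda$, and $\rho<r$ by \eqref{large}. Then $[w]_{P,\rho}>\Lambda\lambda$. Since $\delta\le\rho$ on $B_\rho(P)$, H\"older's inequality gives
\[
(\Lambda\lambda)^s\rho^{n-2}\le C\int_{B_\rho(P)\cap\Omega}\frac{|w|^s}{\delta^2}\,dx .
\]
These balls lie in $B_{6r}(Q)$. By Vitali's lemma, choose disjoint ones, of radii $\rho_i$, whose fivefold dilates cover $\mathcal G'$. Summing and using \eqref{far}, we find $\sum_i(\rho_i/r)^{n-2}\le C\Lambda^{-s}$. Since $\rho_i<r$, $\kappa\ge1$ and $(n-2)\kappa\le n-1$,
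\[
\frac{\sigma(\mathcal G')}{r^{n-1}}\le C\sum_i\Big(\frac{\rho_i}r\Big)^{n-1}\le C\Big(\sum_i\Big(\frac{\rho_i}r\Big)^{n-2}\Big)^{\kappa}\le C\Lambda^{-s\kappa}.
\]
With \eqref{near}, this proves \eqref{local} and hence \eqref{good}.

\smallskip\noindent{\it Integration in $\lambda$.}
The function $J(T)=\int_{\partial\Omega}\min\{u^*,T\}^p\,d\sigma$ is nondecreasing, and it is finite because $u^*\in L^q$. By \eqref{good},
\[
\sigma\{u^*>2\Lambda\lambda\}\le C\big(\Lambda^{-s\kappa}+\gamma^q\big)\sigma\{u^*>\lambda\}+\sigma\{F>\gamma\lambda\}.
\]
Multiplying by $p\lambda^{p-1}$ and integrating over $(0,T)$ gives
\[
J(T)\le J(2\Lambda T)\le C(2\Lambda)^p\big(\Lambda^{-s\kappa}+\gamma^q\big)J(T)+(2\Lambda/\gamma)^p\|F\|_p^p .
\]
Since $s\kappa>p$, we can choose $\Lambda$ large and then $\gamma$ small so that the coefficient of $J(T)$ on the right is at most $1/2$. Absorb that term and let $T\to\infty$. As $p>q$, the maximal theorem gives $\|u^*\|_p\le C\|F\|_p\le C\|f\|_p$. Now \eqref{goal} follows from Lemma \ref{compare}.

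\smallskip\noindent{\it General data.}
If $\Omega$ is bounded, then $L^p\subset L^q$ and the proof is complete. If $\Omega$ is unbounded, the form in \eqref{weak} is coercive on $\dot W^{1,2}_0$ by \eqref{coercive} and \eqref{hardy}, because $KH<c$. By the Lax--Milgram lemma, each $U\in\dot W^{1,2}$ has the same trace as a unique energy solution $w$, and $\|\nabla(w-U)\|_2\le C\|\nabla U\|_2$.

Let $u$ be the energy solution with trace $f\in L^p\cap\dot B^{2,2}_{1/2}$. For $j\ge1$ put $U_j=u/\max\{1,j|u|\}$. Then $|U_j|\le1/j$ and $|\nabla U_j|\le|\nabla u|/\max\{1,j|u|\}$, so $\|\nabla U_j\|_2\to0$ by dominated convergence. By \eqref{hardy}, the corresponding solutions $w_j$ tend to zero in $L^2_{\rm loc}(\Omega)$.

The trace of $u-w_j$ has modulus $(|f|-1/j)_+$. It vanishes off a set of finite measure, so it lies in $L^p\cap L^q$. The case already proved and Fatou's lemma give
\[
\|\tilde N_{2,a}(u)\|_p\le\liminf_{j\to\infty}\|\tilde N_{2,a}(u-w_j)\|_p\le C\|f\|_p .\qedhere
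\]
\end{proof}

\begin{remark}\label{constants}
The proof gives $K=c/(8H)$, where $H$ is the constant in \eqref{hardy} and $c$ is the smaller of the constants in \eqref{I} for the exponents $2$ and $s$. The constant in \eqref{goal} depends on the coefficients only through $s$, $c$, $\|A\|_\infty$, $M$ and the $L^q$ solvability constant. This is the uniformity needed for the application to homogenization in \cite[Section 6]{DLP}.
\end{remark}

\end{document}
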